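# The optimal Kingman-type bound for the GI/GI/1 queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best upper bound on the mean stationary wait in the GI/GI/1 queue that is linear in the interarrival and service variances. It strictly improves the bounds of Kingman (1962) and Daley (1977). Chen and Whitt proposed the formula on the basis of a two-point conjecture that has since been disproved. We prove the formula unconditionally, and show that it is always within one sixth of a mean service time of the true worst case. We also show that Conjectures I and II of Daley, Kreinin and Trengove are each false.

## 1. The problem and the results

Let $U,V\ge0$ be independent generic interarrival and service times, with
$$EU=1,\quad EV=\rho\in(0,1),\quad \operatorname{Var}U=v,\quad \operatorname{Var}V=\sigma^2,\quad \mu=1-\rho .$$
Let $W=W(U,V)$ be the stationary waiting time. Let $M(\rho,v,\sigma^2)$ be the supremum of $EW$ over all laws with these moments.

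### Previous results

Kingman [8] proved $M\le (v+\sigma^2)/(2\mu)$. Daley [5] improved this to
$$M\le \frac{\rho(2-\rho)v+\sigma^2}{2\mu}. \tag{1}$$
To my knowledge, (1) is the best closed-form two-moment bound proved so far. Numerical bounds from semidefinite programming are given in [2].

Let $U_0$ equal $1+v$ with probability $1/(1+v)$, and $0$ otherwise. Daley, Kreinin and Trengove [6] conjectured that
$$M(\rho,v,\sigma^2)=M(\rho,v,0)+\frac{\sigma^2}{2\mu},\tag{DKT-I}$$
$$M(\rho,v,0)=EW(U_0,\rho).\tag{DKT-II}$$
On the basis of the combined conjecture, Chen and Whitt [4] proposed the bound $B$ below. It is listed as conjectural in [10].

Van Leeuwaarden [11] recently disproved the combined conjecture. His argument does not decide which of the two parts fails.

### New results

For $t\in(0,1)$, let $\theta_t$ be the positive solution of $1-e^{-\theta}=t\theta$, and put $\delta_t=e^{-\theta_t}$. Define
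$$B(\rho,v,\sigma^2)=\frac{v}{\theta_\rho}+\frac{\sigma^2}{2\mu}=\frac{\rho v}{1-\delta_\rho}+\frac{\sigma^2}{2(1-\rho)} .$$

**Theorem 1.** For all $\rho\in(0,1)$ and $v,\sigma^2\ge0$,
$$B-\frac{\rho}{6}\ \le\ M\ \le\ B .$$
For each $\rho$, the function $B$ is the least concave majorant of $M$ in $(v,\sigma^2)$. In particular, neither coefficient of $B$ can be lowered.

At $\rho=1/2$, the coefficient of $v$ is $1$ in Kingman's bound, $0.75$ in Daley's, and about $0.6275$ in $B$. For every $\rho$, the error in (1) is unbounded as $v\to\infty$. The exact value of $M$ within the window of Theorem 1 remains open.

**Theorem 2.** Let $\rho=(1+v)/5$.

1. For each $\sigma^2>0$, (DKT-I) fails for all sufficiently small $v>0$.
2. For each $v\in(0,4)$, (DKT-II) fails at $(\rho,v')$ for all $v'>v$ sufficiently close to $v$.

### Method

Our approach resembles the strategy that Das, Dhara and Natarajan [7] use for the robust newsvendor. They do not solve their moment problem exactly. They study one envelope law, lying outside the ambiguity set, that controls partial moments at all thresholds. They locate it using dual certificates and laws with a small remote atom.

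Here the envelope is an exponential law. It controls second-order partial moments for a class that contains suitably inflated waiting-time tails (Section 3). A remote atom gives the lower bound (Section 6), and a dual certificate, in the manner of [7], is the main step in Theorem 2 (Section 7).

## 2. Preliminaries

Let $X$ have finite variance and mean $-\mu<0$. Let $S_n$ be the random walk with steps distributed as $X$. Let $W$ be independent of $X$ and distributed as $\sup_{n\ge0}S_n$, and put $I=(W+X)^-$. In the queue, $X=V-U$.

We use the following standard facts [1, Chapters VIII, X and XIII].

* **(F1)** $W\overset d=(W+X)^+$, $EI=\mu$, and $2\mu EW=\operatorname{Var}X-\operatorname{Var}I$.
* **(F2)** Let $H$ be the defective law of the first strict ascending ladder height. Let $q$ be its mass and $p=1-q=P(W=0)$. Then $W$ has law $p\sum_{n\ge0}H^{*n}$. If $X$ is bounded and $Ee^{\gamma X}=1$ with $\gamma>0$, then $\int e^{\gamma x}H(dx)=1$.
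* **(F3)** Spitzer's identity: $EW=\sum_{n\ge1}ES_n^+/n$.
* **(F4)** If $X_k\Rightarrow X$, $EX_k=EX$, and the $X_k^+$ are uniformly integrable, then $W_k\Rightarrow W$.

We also use Daley's lemma [5]. For square-integrable $Z$,
$$x\mapsto \frac{E((Z-x)^+)^2}{(E(Z-x)^+)^2}\quad\text{is nondecreasing where it is defined.}\tag{2}$$
Indeed, its logarithmic derivative is nonnegative by Cauchy–Schwarz.

Note that $\int_0^1e^{-\theta_tx}dx=t$. Define
$$\omega(t)=2-\frac2{t^2}\int_0^1xe^{-\theta_tx}dx=\frac{2\delta_t(1-t)}{t(1-\delta_t)},\tag{3}$$
$$\Phi(t)=2\int_0^1(1-x)(1-e^{-\theta_tx})\,dx=1-\frac{2(1-t)}{\theta_t}=(1-t)^2+t^2(1-\omega(t)).$$
By (F1), the upper bound in Theorem 1 is equivalent to
$$\operatorname{Var}I\ge \Phi(\rho)\,v.\tag{4}$$
Daley's bound (1) is the weaker statement $\operatorname{Var}I\ge(1-\rho)^2v$.

Throughout, $T$ is a random variable with density $2(1-x)$ on $[0,1]$.

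**Lemma 3.**

(a) The function $\omega$ is nondecreasing, with values in $(0,1)$. The ratio $\omega(t)/t$ is nondecreasing on $\{t:\theta_t\ge2\}$.

(b) $\Phi(t)/(1-t)$ is nonincreasing and at least $2/3$. The ratio $\Phi(t)/(1-t)^2$ is nondecreasing.

(c) Let
$$Q(t)=\frac{t^2(1-\omega(t))^2}{(1-t)^2\,\omega(t)}.$$
Then $Q(t)\le1/2$ if $\theta_t\le2$, and $Q(t)\le5/8$ if $\theta_t\le3.2$.

(d) If $a\le t$, then $\theta_a-\theta_t\ge1/a-1/t$.

*Proof.* Write $\theta=\theta_t$, $\delta=\delta_t$ and $y=(1-t)/t$. Note that $\theta$ decreases in $t$.

(a) From (3),
$$\omega=\frac{\theta-1+\delta}{\cosh\theta-1}>0,\qquad 1-\omega=\frac{\sinh\theta-\theta}{\cosh\theta-1}>0 .$$
The quantity $y/\theta=1/(1-\delta)-1/\theta$ is the mean of the density proportional to $e^{\theta x}$ on $[0,1]$. So it increases in $\theta$ and is at least $1/2$. At $\theta=2$ it equals $0.656\ldots>5/8$. Differentiation gives
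$$\frac{d\log\omega}{d\theta}=(1+y)\Big(\frac1y-\frac2\theta\Big)\le0,\qquad \frac{d\log(\omega/t)}{d\theta}=2+\frac1y-\frac{3y+2}\theta .$$
It remains to check that $\theta(2y+1)\le y(3y+2)$ for $\theta\ge2$. If $y\le2$, this follows from $\theta\le8y/5$. If $y\ge2$, it follows from $\theta\le y+1$.

(b) We have
$$\frac{d\Phi}{d(1-t)}=\frac{2\int_0^1(1-x)xe^{-\theta x}dx}{\int_0^1xe^{-\theta x}dx}.$$
This increases in $\theta$ from the value $2/3$. So $\Phi$ is a convex function of $1-t$ that vanishes at $0$, which gives the first claim. For a standard exponential $\xi$,
$$\frac{\Phi}{(1-t)^2}=\frac{E((\theta-\xi)^+)^2}{(E(\theta-\xi)^+)^2}.$$
The second claim now follows from (2).

(c) The formulas in (a) give $Q=2\delta(\sinh\theta-\theta)^2/(\theta-1+\delta)^3$. Comparing Taylor coefficients gives $\sinh\theta-\theta\le(\theta^3/6)e^{\theta^2/20}$, because $(2n+2)(2n+3)\ge20n$ for integers $n\ge1$. Hence
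$$Q\le\bar Q(\theta):=\frac49\,\frac{e^{\theta^2/10-\theta}}{L(\theta)^3},\qquad L(\theta)=Ee^{-\theta T}=\frac{2(\theta-1+e^{-\theta})}{\theta^2}.$$

Now $(\log L)''$ is the variance of a variable $Z$ with density proportional to $(1-x)e^{-\theta x}$ on $[0,1]$. Pairing $x$ with $1-x$ shows that $\int_0^1x(1-x)(\frac12-x)e^{-\theta x}dx\ge0$. So $EZ^2\le EZ/2$, and $\operatorname{Var}Z\le1/16$.

Thus $(\log\bar Q)''\ge1/5-3/16>0$. The claim follows from this convexity and the values
$$\bar Q(0)=4/9,\qquad \bar Q(2)=0.490\ldots,\qquad \bar Q(3.2)=0.601\ldots .$$

(d) The function $1/t-\theta=\theta/(e^\theta-1)$ decreases in $\theta$. ∎

## 3. An exponential envelope

Call a bounded nonincreasing function $G:[0,1]\to[0,\infty)$ *admissible* if
$$\int_0^z xG(x)\,dx\ \ge\ \int_0^z(G*G)(x)\,dx\qquad(0\le z\le1).\tag{5}$$
Every function $e^{-\lambda x}$ satisfies (5) with equality.

Geometric sums are "new worse than used" [3, 9], so their tails are admissible. We need the stronger fact that they stay admissible after averaging over scales and multiplying by a factor larger than one.

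**Lemma 4.** Let $f(x)=P(W>x)$, and suppose $q>0$. For any random variable $R>0$ and any $0<\beta\le\beta_0:=1+p/(2q)$, the function $G(x)=\beta\,Ef(xR)$ is admissible.

*Proof.* Put $K(x)=H((x,\infty))$ and $\nu=\sum_{n\ge0}H^{*n}$. By (F2), $f=\nu*K$, and the Laplace transforms satisfy $1/\hat f(\lambda)=\lambda+p/\hat K(\lambda)$. Differentiating in $\lambda$ and inverting gives
$$xf=f*f+p\,\nu*\nu*(xK)\quad\text{a.e.}$$
Since $0\le K\le q$, for every $z\ge0$ we have
$$\int_0^zK*K\le\Big(\int_0^zK\Big)^2\le2q\int_0^zxK(x)\,dx .$$
Convolving this inequality with $\nu*\nu$ and using the previous identity, we get
$$\int_0^zxf(x)\,dx\ge\beta_0\int_0^zf*f\qquad(z\ge0).$$

This inequality is unchanged if $f(x)$ is replaced by $f(xR)$. Average it over $R$. Chebyshev's association inequality gives $E[f(xR)f(x'R)]\ge Ef(xR)\,Ef(x'R)$, so the inequality also holds for $Ef(xR)$. Multiplying by $\beta$ gives (5). ∎

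**Lemma 5 (envelope).** Let $G$ be admissible, with $a=\int_0^1G\in(0,1)$. Then
$$\int_0^z(z-x)G(x)\,dx\le\int_0^z(z-x)e^{-\theta_ax}dx\qquad(0\le z\le1).\tag{6}$$
Define $d$ by
$$2\int_0^1xG(x)\,dx=a^2\big(2-\omega(a)+d\big).$$
Then $d\ge0$, and
$$G(1)\le \frac{a^2d}{h^2}+\delta_a\,Ee^{\theta_ahT}\qquad(0<h\le1).\tag{7}$$

*Proof.* Dividing (5) by $z^2$ and letting $z\downarrow0$ shows that $G(0+)\le1$. Fix $\varepsilon\in(0,1)$ and put $G_\varepsilon=(1-\varepsilon)G$. This function satisfies (5) strictly for every $z>0$.

Consider the ratio
$$\frac{\int_0^z(z-x)G_\varepsilon(x)\,dx}{\int_0^z(z-x)e^{-\lambda x}dx}.$$
It extends continuously to $(z,\lambda)\in[0,1]\times[0,\infty)$, with value $G_\varepsilon(0+)<1$ at $z=0$. Its maximum over $z$ is below $1$ at $\lambda=0$ and tends to infinity with $\lambda$. Choose $\lambda>0$ for which the maximum equals $1$, and let it be attained at $z_0\in(0,1]$.

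Put $g(x)=e^{-\lambda x}$ and $D(z)=\int_0^z(z-x)(G_\varepsilon-g)(x)\,dx$. Then $D$ is $C^1$, $D\le0$ and $D(z_0)=0$. Subtract the equality (5) for $g$ from the strict inequality for $G_\varepsilon$. This gives
$$z_0D'(z_0)=\int_0^{z_0}x(G_\varepsilon-g)(x)\,dx>\int_0^{z_0}(G_\varepsilon+g)(x)\,D'(z_0-x)\,dx .$$

On $[0,z_0]$, the nonincreasing function $G_\varepsilon+g$ is a.e. a positive mixture of indicators of intervals $[0,w]$. For each such interval,
$$\int_0^wD'(z_0-x)\,dx=-D(z_0-w)\ge0.$$
Hence $D'(z_0)>0$. Since $z_0$ maximizes $D$, this forces $z_0=1$.

The inequality $D'(1)>0$ gives $\int_0^1g<a$, so $\lambda>\theta_a$. Thus (6) holds for $G_\varepsilon$. Letting $\varepsilon\to0$ proves (6).

Now let $D_0(z)\le0$ be the left side of (6) minus the right side. Then $D_0'(1)=0$ and $D_0(1)=-a^2d/2$, so $d\ge0$. Taylor's formula gives
$$0\ge D_0(1-h)=-\frac{a^2d}2+\int_0^h(h-x)\big(G(1-x)-\delta_ae^{\theta_ax}\big)dx .$$
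Since $G(1-x)\ge G(1)$, this yields (7). ∎

## 4. An idle-time inequality for general random walks

**Proposition 6.** Let $X$ be as in Section 2, with $P(X>0)>0$. Put
$$Y=X^-,\qquad m=EY,\qquad c=\frac{\operatorname{Var}Y}{m^2},\qquad \tau=\frac{(1+c)EX^+}{c\mu},\qquad t=\frac\tau{1+\tau}.$$
Then
$$\operatorname{Var}I\ge\mu^2c\,\varphi,\qquad\text{where }\ \varphi=(1+\tau)^2\Phi(t)=1+\tau^2(1-\omega(t)).$$

*Proof.* Note that $c>0$ and $q>0$. Let $R$ have the size-biased law $yP(Y\in dy)/m$. We will choose a number $\eta$ with
$$0<\eta\le\min\{cp/q,\ 2(1-t)\}.\tag{8}$$
Put $s=c+\eta/2$, $\beta=s/c$ and $G(x)=\beta Ef(xR)$. By Lemma 4, $G$ is admissible. Let $a$ and $d$ be as in Lemma 5.

**Step 1: reduction to a scalar inequality.** Since $I=(Y-W)^+$, we have $E\min(W,Y)=m-\mu=EX^+$. Therefore
$$r:=\int_0^1Ef(xR)\,dx=1-\frac\mu m,\qquad \frac r{1-r}=\frac{c\tau}{1+c},\qquad a=\beta r=\frac{ts}{c+1-t}\le t.\tag{9}$$
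The last inequality uses (8).

The function
$$k(y)=E\big((1-W/y)^+\big)^2=1-2\int_0^1(1-x)f(xy)\,dx$$
is nondecreasing in $y>0$. By Chebyshev's association inequality,
$$EI^2=mE[Rk(R)]\ge m\,ER\,Ek(R)=(1+c)m^2\Big(1-2r+\beta r^2\big(2-\omega(a)+d\big)\Big).$$
Divide by $\mu^2=m^2(1-r)^2$ and use (9). This gives
$$\frac{\operatorname{Var}I}{\mu^2}\ge c+\frac{c\tau^2}{1+c}\big(c+\eta-s\omega(a)+sd\big)=c\varphi+\frac{c\tau^2}{1+c}\,\Delta,$$
where
$$\Delta=(1+c)\omega(t)-s\omega(a)+sd-(1-\eta).$$

It suffices to find $\eta$ satisfying (8) with $\Delta\ge0$. Since $\omega(a)\le\omega(t)$, we always have
$$\Delta\ge(1-\eta/2)\,\omega(t)+sd-(1-\eta).\tag{10}$$

**Step 2: the case $\theta_t\le3.2$.** Suppose for contradiction that $\operatorname{Var}I<\mu^2c\varphi$. By Cauchy–Schwarz, $p\ge P(I>0)\ge\mu^2/EI^2$. So $q/p\le\operatorname{Var}I/\mu^2<c\varphi$.

Take $\eta=1/\varphi$. Lemma 3(b) gives $\eta\le\frac32(1-t)$, so (8) holds. Since $\varphi-1=\tau^2(1-\omega(t))$, for any constant $\kappa$ we have
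$$(1-\kappa\eta)\,\omega(t)\ge1-\eta\iff Q(t)\le1-\kappa.\tag{11}$$

If $\theta_t\le2$, then (10), (11) with $\kappa=1/2$, and Lemma 3(c) give $\Delta\ge0$.

If $2\le\theta_t\le3.2$, then Lemma 3(a), (9) and Cauchy–Schwarz give
$$s\,\omega(a)\le\frac{s^2}{c+1-t}\,\omega(t)\le\Big(c+\frac{\eta^2}{4(1-t)}\Big)\omega(t)\le\Big(c+\frac{3\eta}8\Big)\omega(t).$$
Now (11) with $\kappa=3/8$ and Lemma 3(c) give $\Delta\ge0$.

In both cases Step 1 contradicts the supposition.

**Step 3: the case $\theta_t>3.2$.** Here $t<(1-e^{-3.2})/3.2<0.3$. Take $\eta=\min\{1,cp/q\}$, which satisfies (8). If $\eta=1$, then (10) gives $\Delta\ge0$. So assume $\eta=cp/q<1$. Then $\beta q=1-p/2$.

We first show that
$$1-\eta\le2G(1).\tag{12}$$
Let $F=1-f$, so that $F\ge p$ on $[0,\infty)$. By (F1), $p\ge E[F(Y);Y>0]$. Apply Cauchy–Schwarz, then the inequalities $x^2\ge 2x-1$ and $1-\sqrt F\le f/(1+p)$. We get
$$(1+c)p\ge\Big(E\sqrt{F(R)}\Big)^2\ge1-\frac{2Ef(R)}{1+p}.$$
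Since $1-(1+c)p=q(1-\eta)$ and $Ef(R)=G(1)/\beta$, it follows that
$$1-\eta\le\frac{4G(1)}{(2-p)(1+p)}\le2G(1).$$

Next we bound $G(1)$. Put $u=\sqrt{2/s}$ and $h=au$. By (9), $h^2=2at/(c+1-t)\le2t^2/(1-t)<1$. Also $\theta_ah\le u$. Since $ET=1/3$, Hoeffding's lemma gives
$$Ee^{\theta_ahT}\le e^{u/3+u^2/8}.$$
By Lemma 3(d),
$$\theta_a-\theta_t\ge\frac{1-t-\eta/2}{ts}\ge\frac2{3s}=\frac{u^2}3 .$$
Substituting these two estimates into (7) gives
$$2G(1)\le sd+2\delta_te^{u/3-5u^2/24}\le sd+2e^{2/15}\delta_t\le sd+\tfrac73\delta_t\le sd+\tfrac12\omega(t).$$
The last step uses (3) and $t<0.3$. Together with (10) and (12), this gives $\Delta\ge0$. ∎

## 5. The upper bound in Theorem 1

We prove (4). If $X=V-U\le0$ almost surely, then $I=-X$ and $\operatorname{Var}I\ge v\ge\Phi(\rho)v$.

Otherwise, use the notation of Proposition 6. Put $\tau_0=\rho/\mu$, so that $\mu(1+\tau_0)=1$.

**Case $t\ge\rho$.** By (2), $E((U-x)^+)^2\ge(1+v)(E(U-x)^+)^2$ for all $x\ge0$. Average over $x=V$ and apply Jensen's inequality. This gives $EY^2\ge(1+v)m^2$, that is, $c\ge v$. By Proposition 6 and Lemma 3(b),
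$$\operatorname{Var}I\ge\mu^2c\,\frac{\Phi(t)}{(1-t)^2}\ge v\,\Phi(\rho).$$

**Case $t\le\rho$.** Use $U\ge0$, and then Jensen's inequality conditionally on $U$:
$$v+\mu^2=E(U-\rho)^2\le E((U-\rho)^+)^2+\rho E(\rho-U)^+\le EY^2+\rho EX^+ .$$
Substitute $EX^+=\mu c\tau/(1+c)$ and $EY^2=(1+c)(\mu+EX^+)^2$. Since $\tau\le\tau_0$,
$$v\le\mu^2c\Big(1+2\tau+\frac{c\tau^2+\tau\tau_0}{1+c}\Big)\le\mu^2c\,(1+\tau)(1+\tau_0).$$
Lemma 3(b) gives $(1+\tau_0)\Phi(\rho)\le(1+\tau)\Phi(t)$. Hence
$$v\,\Phi(\rho)\le\mu^2c\,(1+\tau)^2\Phi(t)\le\operatorname{Var}I .$$

This proves $M\le B$. ∎

## 6. The lower bound in Theorem 1

We first recall the effect of a remote atom. It is due to Daley for constant $V_0$ (see [6]), and appears in the following form in [11]. Let $U$ be bounded with the prescribed moments. Let $V_0\ge0$ be bounded, with mean $\rho$ and variance at most $\sigma^2$. Then
$$M(\rho,v,\sigma^2)\ge EW(U,V_0)+\frac{\sigma^2-\operatorname{Var}V_0}{2\mu}.\tag{13}$$

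For completeness, here is the argument. Let $V_k$ equal $k$ with probability $\pi_k\in[0,\rho/k]$, and equal $\lambda_kV_0$ otherwise. Choose $\lambda_k$ to preserve the mean. For large $k$, continuity gives a $\pi_k$ with $\operatorname{Var}V_k=\sigma^2$. Then $\pi_k=O(k^{-2})$, so $V_k\Rightarrow V_0$. The idle times are bounded by $U$, so their variances converge by (F4). Now (F1) gives (13).

By (13), it is enough to prove
$$EW(U_0,\rho)\ge \frac v{\theta_\rho}-\frac\rho6.\tag{14}$$
This is trivial for $v=0$. Let $v>0$ and $b=1+v$. Let $\gamma>0$ solve $Ee^{\gamma(\rho-U_0)}=1$, and put $\ell=1/(e^{\gamma\rho}-1)$. Ladder heights are at most $\rho$, so (F2) gives
$$EW(U_0,\rho)=\frac{\int x\,H(dx)}{\int(e^{\gamma x}-1)\,H(dx)}\ge\rho\ell .\tag{15}$$

The equation for $\gamma$ reads $e^{-\gamma b}=(\ell-v)/(\ell+1)$. Hence $\ell>v$, and
$$\frac1\rho=\frac{\log\frac{\ell+1}{\ell-v}}{b\log(1+1/\ell)}=E\frac1{1-v\xi},$$
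where $\xi$ has density proportional to $1/(1+x)$ on $[0,1/\ell]$.

Let $\zeta$ be uniform on $[0,1/(\ell+\frac16)]$. For $w\ge0$,
$$\log(1+w)\le \frac{w(6+w)}{6+4w},$$
because the right side minus the left side vanishes at $0$ and has derivative $4w^3/((1+w)(6+4w)^2)$. Taking $w=1/\ell$ gives
$$E\xi=\frac{w}{\log(1+w)}-1\ge\frac{3w}{6+w}=E\zeta .$$

The distribution function of $\xi$ is concave on $[0,\infty)$. So $P(\xi>x)-P(\zeta>x)$ changes sign at most once, from negative to positive. Its integral is nonnegative, so $\xi$ dominates $\zeta$ in the increasing convex order. With $z=v/(\ell+\frac16)$, we obtain
$$\frac{-\log(1-z)}z=E\frac1{1-v\zeta}\le\frac1\rho=\frac{-\log(1-\rho\theta_\rho)}{\rho\theta_\rho}.$$
The left side increases in $z$, so $z\le\rho\theta_\rho$. That is, $v/\theta_\rho\le\rho\ell+\rho/6$. With (15), this proves (14), and hence $M\ge B-\rho/6$.

Finally, fix $\rho$ and let $\psi$ be a concave majorant of $M$ on $[0,\infty)^2$. Since $\psi(0)\ge0$, every $x=(v,\sigma^2)$ satisfies
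$$\psi(x)\ge\frac{\psi(nx)}n\ge B(x)-\frac\rho{6n}.$$
Letting $n\to\infty$ completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Let $b=1+v=5\rho$ and $w_0=EW(U_0,\rho)$. For the walk with steps $\rho-U_0$, we have $P(S_5=0)=5\chi$, where $\chi=v^4/b^5$.

Both parts use van Leeuwaarden's observation [11] that centered noise gives a first-order gain at such an atom. By conditional Jensen, centered noise decreases no term of (F3). Part 1 also needs a new upper bound over all interarrival laws.

### Part 2

Split the atom of $U_0$ at $b$ equally between $b-\varepsilon$ and $b+\varepsilon$. The variance becomes $v'=v+\varepsilon^2/b$. The fifth term of (F3) shows that the mean wait is at least $w_0+\chi\varepsilon/2$.

On the other hand, for fixed $\rho$, the quantity $EW(U_0,\rho)$ is locally Lipschitz in $b>1$. Indeed, the $n$th term of (F3) is
$$\frac1n\sum_k\binom nk b^{-k}(1-1/b)^{n-k}(n\rho-kb)^+ .$$
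Its derivative in $b$, where it exists, is $O(n)\,P(\mathrm{Bin}(n,1/b)\le n\rho/b)$. This decays exponentially in $n$, locally uniformly in $b$.

The conjectured value at $(\rho,v')$ is therefore $w_0+O(\varepsilon^2)$. For small $\varepsilon$, this is less than $w_0+\chi\varepsilon/2$.

### Part 1

**A lower bound with random service.** Let $V_0=\rho\pm h$ with equal probabilities. The positive part of a sum of five independent signs has mean $15/16$. So (F3) gives $EW(U_0,V_0)\ge w_0+\frac{15}{16}\chi h$.

Take $h=\frac{15}{16}\mu\chi$ and apply (13). As $v\to0$ we have $\mu\to4/5$, and so
$$M(\rho,v,\sigma^2)-\frac{\sigma^2}{2\mu}\ge w_0+\Big(\frac{45}{128}+o(1)\Big)v^8 .$$
It therefore suffices to prove
$$M(\rho,v,0)\le w_0+\Big(\frac{40}{128}+o(1)\Big)v^8.\tag{16}$$

**Interpolation.** Let $F_0$ be the law of $U_0$. Let $F$ be any law on $[0,\infty)$ with the same mean and variance. For $\lambda\in[0,1]$, consider the walk with service time $\rho$ and interarrival law $(1-\lambda)F_0+\lambda F$. Define
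$$\Psi_\lambda(u)=\sum_{n\ge0}E(S_n+\rho-u)^+,\qquad u\ge0 .$$
All estimates below are uniform in $F$ and $\lambda$.

Call a step *exceptional* if its interarrival time is below $1/2$. By Chebyshev's inequality, this has probability at most $4v$. For $v\le1/4$, exceptional steps are at most $\rho$ and all other steps are at most $-\rho$. Thus a path with $j$ exceptional steps has $S_n\le(2j-n)\rho$.

Summed over $n$, the probability of having $j$ exceptional steps and $S_n>-\rho$ is therefore at most
$$\sum_{n\le2j}\binom nj(4v)^j\le(16v)^j.$$
For small $v$ the series $\Psi_\lambda$ thus converges uniformly. Moreover, $\Psi_\lambda(u)-(\rho-u)^+$ is nonnegative, nonincreasing and $O(v)$. Differentiating (F3) termwise in $\lambda$ and integrating gives
$$EW(F,\rho)-w_0=\int_0^1\!\!\int\Psi_\lambda\,d(F-F_0)\,d\lambda.\tag{17}$$

Fix $\varepsilon\in(0,1/5)$. The event $S_n>4\rho-\varepsilon$ requires either $j\ge5$, or $n=j=4$ with all four interarrival times below $\varepsilon$. Hence, for small $v$ and almost every $u\ge b-\varepsilon$,
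$$0\le-\Psi_\lambda'(u)\le\frac{v^4}{(1-\varepsilon)^8}+O(v^5)\le J:=\frac{v^4}{(1-\varepsilon)^9}.$$

**The dual certificate.** Put $\kappa=5J^2/(16(1-\varepsilon))$ and
$$P(u)=\Psi_\lambda(b)+\kappa+\tfrac J2(b-u)+\alpha(b-u)^2,$$
where $\alpha$ is chosen so that $P(0)=\Psi_\lambda(0)$. Then $\alpha\to1/5$ as $v\to0$. For small $v$ we have $P\ge\Psi_\lambda$ on $[0,\infty)$, for the following reasons.

* On $[0,\rho]$, we have $P'>-1$ and $\Psi_\lambda(u)\le\Psi_\lambda(0)-u$.
* On $[\rho,b-\varepsilon]$, we have $P\ge\alpha\varepsilon^2$ and $\Psi_\lambda=O(v)$.
* On $[b-\varepsilon,\infty)$, we have $\Psi_\lambda(u)\le\Psi_\lambda(b)+J(b-u)^+\le P(u)$, because $\kappa\ge J^2/(16\alpha)$.

Since $P$ is quadratic, $\int P\,dF=\int P\,dF_0$. Therefore
$$\int\Psi_\lambda\,d(F-F_0)\le\int(P-\Psi_\lambda)\,dF_0=\frac\kappa b\le\frac{5v^8}{16(1-\varepsilon)^{19}}.$$
Insert this in (17) and take the supremum over $F$. Letting $v\to0$ and then $\varepsilon\to0$ proves (16). ∎
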